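\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathcal H}
\newcommand{\Test}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ch}{\mathsf C}
\newcommand{\sh}{\mathsf S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the universal H\"older estimate\\
for stable solutions of fractional semilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

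\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xiao's interior H\"older and energy estimate for
stable solutions of $(-\Delta)^su=f(u)$, with $f$ nonnegative and convex, in
the whole optimal range of dimensions and orders. One test function in the
Caffarelli--Silvestre extension yields a hole-filling inequality. The sharp
threshold is reached through an elementary differential inequality for a
kernel on the real line, with no numerical verification.
\end{abstract}

\smallskip
\noindent\textit{2020 Mathematics Subject Classification.} 35B45, 35B65, 35R11, 35J61.
\par\noindent\textit{Keywords.} Fractional Laplacian, stable solutions,
extension problem, hole filling, optimal dimension.

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{equation}
 Lu=f(u)\quad\text{in }B_2\subset\R^n,\qquad L=(-\Delta)^s,\quad 0<s<1,
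\end{equation}
where $L$ has symbol $|\xi|^{2s}$ and $f\in C^1(\R)$ is nonnegative and
convex. A solution is called stable if
\begin{equation}\label{stability}
 \int_{B_2}f'(u)w^2\dd x\le[w]_{H^s(\R^n)}^2=\int_{\R^n}wLw\dd x
 \qquad\text{for all }w\in C_c^\infty(B_2).
\end{equation}
Its size is measured by
\[
 \|u\|_{L^1_s}=\int_{\R^n}\frac{|u(x)|}{1+|x|^{n+2s}}\dd x .
\]

When $s=1$, stable solutions with $f\ge0$ satisfy an interior H\"older
estimate independent of $f$ for $n\le9$. This is the theorem of Cabr\'e,
Figalli, Ros-Oton, and Serra \cite{CFRS}; Huang, Zhou, and Zou \cite{HZZ}
have recently treated nonlinearities of either sign. For $s<1$, Ros-Oton
\cite{RO} reached the optimal dimension for the exponential nonlinearity in
symmetric domains. Sanz-Perela \cite{SP} bounded radially decreasing
solutions for $2\le n<2(s+2+\sqrt{2s+2})$, and Cabr\'e and Sanz-Perela
\cite{CS} obtained a universal estimate for $s=1/2$ and $n\le4$.

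The obstruction in high dimensions is explicit. For $n>2s$ put
\begin{equation}\label{constants}
 \beta=\frac{n-2s}2,\qquad
 A_{n,s}=4^s\frac{\Gamma(\beta+s)\Gamma(1+s)}{\Gamma(\beta)},\qquad
 H_{n,s}=4^s\frac{\Gamma(\beta/2+s)^2}{\Gamma(\beta/2)^2}.
\end{equation}
Then
\begin{equation}\label{homogeneous}
 L(-2s\log|x|)=A_{n,s}|x|^{-2s},\qquad
 L|x|^{-\beta}=H_{n,s}|x|^{-\beta-2s},
\end{equation}
and $H_{n,s}$ is the best constant in the Hardy inequality
$H_{n,s}\int|x|^{-2s}w^2\le[w]_{H^s(\R^n)}^2$; see
\cite[Proposition~3.2]{RS} and \cite{FLS}. Thus $-2s\log|x|$ is an unbounded
stable solution for $f(t)=A_{n,s}e^t$ whenever $A_{n,s}\le H_{n,s}$. Xiao
\cite[Theorem~1.1]{Xiao} proved that a universal estimate holds in all
other cases.

\begin{theorem}[Xiao's interior estimate]\label{main}
Let $0<s<1$, and suppose that $n=1$, or that $n\ge2$ and $A_{n,s}>H_{n,s}$.
There exist $\alpha\in(0,\min\{1,2s\})$ and $C$, depending only on $n$ and
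$s$, with the following property. If $f\in C^1(\R)$ is nonnegative and
convex, and $u\in L^\infty_{\rm loc}(B_2)\cap L^1_s(\R^n)$ is a stable
distributional solution of \eqref{equation}, then
\[
 \|u\|_{C^\alpha(B_1)}+[u]_{H^s(B_1)}\le C\|u\|_{L^1_s}.
\]
\end{theorem}

Peng and Zou \cite{PZ} use this theorem in their study of singular sets. We
know of no proof other than the original one, and our purpose is to give a
shorter one. No result of \cite{Xiao} is assumed.

We do keep the central idea of \cite{Xiao}, the corrected radial derivative
$D=r^{-1}\Lambda-\partial_r$, where $\Lambda$ is the Dirichlet-to-Neumann
operator of the unit ball. Xiao observed that $D$ raises by one the angular
degree seen by the Laplacian, and that convexity of $f$ then makes $Du$ a
subsolution. The plan of testing with its positive part and comparing two
quadratic forms, whose difference at zero frequency is $A_{n,s}-H_{n,s}$, is
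also from \cite{Xiao}. So are the treatment of the nonradial modes and the
energy bound of Lemma~\ref{energy}. Our proof differs in three places.

First, we extend $u$ to a function $U$ on the half-space and take the
positive part afterwards. The function $(DU)_+$ is a subsolution whose
weighted $L^2$ norm is bounded by the energy of $U$. In \cite{Xiao} the
positive part is taken on $\R^n$, where it has to be estimated in a Sobolev
space of negative order.

Second, we test with a convex combination of two nonnegative functions that
have the same trace. One is a weighted truncation of $(DU)_+$, and the other
solves an adjoint Dirichlet problem. The first alone is the analogue of the
radial test functions of \cite{CC,SP}, and it misses the optimal range;
Cabr\'e and Sanz-Perela \cite{CS} already attributed this kind of loss to the
choice of extension. The second gives the sharp constant, and a small share
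of the first absorbs the cutoff error. The resulting inequality has the same
integrand on both sides, so Widman's hole filling \cite{Widman} gives power
decay. These two changes replace the Poisson averaging identity, the heat
semigroup and tail estimates, and the perturbation of the weight in
\cite[Sections~4--7]{Xiao}.

Third, the radial comparison amounts to the positivity of the Fourier
transform of an explicit even kernel $K$ on $\R$. In \cite[Section~8]{Xiao}
low and high frequencies are treated separately, with tables of rational
bounds for $n=7,8,9$. We show that, in the only range where the kernel is
needed,
\[
 K''-2\beta(\beta-1)K>0\qquad\text{on }(0,\infty).
\]
Two integrations by parts, as in P\'olya's criterion for characteristic
functions, then reduce every frequency to the frequency zero.

Sections~\ref{sec:derivative} and~\ref{sec:stability} derive the estimate
from one linear inequality, \eqref{gap}. That inequality is proved in
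Section~\ref{sec:comparison}.

\section{Preliminaries}

Throughout, a \emph{stable solution} is a function $u$ as in
Theorem~\ref{main}, for some nonnegative convex $f\in C^1(\R)$, with no
restriction on the dimension. We write $g=f(u)$. If $B_{2\rho}(x_0)\subset
B_2$, then $u(x_0+\rho\,\cdot)$ is again a stable solution, with nonlinearity
$\rho^{2s}f$, and
\begin{equation}\label{rescaling}
 \|u(x_0+\rho\,\cdot)\|_{L^1_s}\le C\rho^{-n}\|u\|_{L^1_s}.
\end{equation}
The positive constants $C,c,\kappa$ depend only on $n,s$, unless a subscript
indicates otherwise.

\subsection{Fractional energy and the extension}

Let $c_{n,s}$ be the constant in the singular integral defining $L$, and put
\[
 \mathcal E(w,z)=\frac{c_{n,s}}2\iint_{\R^n\times\R^n}
 \frac{(w(x)-w(x'))\cdot(z(x)-z(x'))}{|x-x'|^{n+2s}}\dd x\dd x',
 \qquad [w]^2=\mathcal E(w,w).
\]
Thus $[w]=[w]_{H^s(\R^n)}$; for $[w]_{H^s(B_1)}$ one integrates over
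$B_1\times B_1$. Since $f'(u)$ is locally bounded, \eqref{stability} holds for
all $w\in H^s(\R^n)$ with compact support in $B_2$.

For $(x,y)\in\R^n\times[0,\infty)$ we write
\[
 r=|x|,\quad\omega=\frac xr,\quad R=\sqrt{r^2+y^2},\quad
 \mathrm d\nu=d_sy^{1-2s}\dd x\dd y,\quad
 d_s=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)},
\]
and $\BB_\rho=\{R<\rho,\ y>0\}$. The energy of $W$ is $\int|\nabla
W|^2\dd\nu$. In an integral with respect to $\mathrm dx$ alone, a function on
the half-space stands for its trace on $\{y=0\}$. Since $|y|^{1-2s}$ is an
$A_2$ weight, functions of locally finite energy can be approximated by even
reflection and mollification \cite{Kil}.

Let $\Pi^s_y(x)$ be the multiple of $y^{2s}R^{-n-2s}$ with integral one in
$x$. The Poisson extension of $w\in L^1_s$ is $W(\cdot,y)=\Pi^s_y*w$; it
solves $\operatorname{div}(y^{1-2s}\nabla W)=0$. We use the following facts
from Caffarelli and Silvestre \cite{CaSi}. If $w\in H^s(\R^n)$, then $W$ has
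energy $[w]^2$. Moreover, for compactly supported $Z$ of finite energy with
trace $z$,
\begin{equation}\label{extension}
 \int\nabla W\cdot\nabla Z\dd\nu=\mathcal E(w,z),\qquad
 [z]^2\le\int|\nabla Z|^2\dd\nu .
\end{equation}
The flux $-d_sy^{1-2s}W_y$ solves the extension equation with $s$ replaced by
$1-s$, and for $w\in C_c^\infty$ its boundary value is $Lw$. In terms of
kernels,
\begin{equation}\label{conjugate}
 -d_sy^{1-2s}\partial_y\Pi^s_y=L\,\Pi^{1-s}_y .
\end{equation}
The Poisson extension of a stable solution $u$ is always denoted by $U$.

\begin{lemma}[Qualitative regularity]\label{regularity}
If $u$ is a stable solution, then $u,g\in C^1(B_2)$. The functions $U$ and
$U_i=\partial_{x_i}U$ are continuous and have locally finite energy in
$B_2\times[0,\infty)$. For $Z$ of finite energy with compact support in this
set,
\begin{equation}\label{weak}
 \int\nabla U\cdot\nabla Z\dd\nu=\int gZ\dd x,\qquad
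 \int\nabla U_i\cdot\nabla Z\dd\nu=\int(\partial_ig)Z\dd x .
\end{equation}
\end{lemma}

\begin{proof}
We use the interior regularity theory for $L$ \cite[Section~2.4]{FR}. For
locally bounded $u\in L^1_s$, it gives $u\in C^\theta_{\rm loc}$ for all
$\theta<2s$ when $Lu\in L^\infty_{\rm loc}$. It gives $u\in
C^{\theta+2s}_{\rm loc}$ when $u,Lu\in C^\theta_{\rm loc}$, $0<\theta<1$, and
$\theta+2s$ is not an integer. As $f$ is locally Lipschitz, finitely many
steps yield $u\in C^{1,\theta}_{\rm loc}(B_2)$ for some $\theta\in(s,1)$.

Let $\chi\in C_c^\infty(B_2)$ equal one on a given ball $B_\rho$, $\rho<2$.
The functions $\chi u$ and $\partial_i(\chi u)$ belong to
$C^\theta_c\subset H^s$, so \eqref{extension} applies to them. Over $B_\rho$,
the extension of $(1-\chi)u$ is $y^{2s}$ times a smooth function of
$(x,y^2)$, and its flux at $y=0$ is $L((1-\chi)u)$. Adding the two parts
proves the lemma.
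\end{proof}

\begin{lemma}[Energy bound]\label{energy}
Every stable solution satisfies
\[
 [u]_{H^s(B_1)}^2+\int_{\BB_{3/2}}|\nabla U|^2\dd\nu
 \le C\|u\|_{L^1_s}\bigl(\|u\|_{L^\infty(B_{7/4})}+\|u\|_{L^1_s}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a smooth cutoff equal to one on $\BB_{3/2}$ and supported in
$\{R<5/3\}$. By \eqref{extension}, and \eqref{weak} with $Z=\eta^2U$,
\[
 [\eta u]^2\le\int|\nabla(\eta U)|^2\dd\nu
 =\int gu\eta^2\dd x+\int U^2|\nabla\eta|^2\dd\nu .
\]
For the first term use $g\ge0$ and $\int g\eta^2\dd x=\int uL(\eta^2)\dd x\le
C\|u\|_{L^1_s}$. For the second, the Poisson formula gives
$\int_{\BB_2}|U|\dd\nu\le C\|u\|_{L^1_s}$, and
$|U|\le\|u\|_{L^\infty(B_{7/4})}+C\|u\|_{L^1_s}$ on $\BB_{5/3}$.
\end{proof}

\subsection{The Dirichlet-to-Neumann operator of the ball}

For $n\ge2$, let $\Lambda$ be the operator on $\Sph$ that multiplies spherical
harmonics of degree $j$ by $j$. Since $-\Delta_{\Sph}=\Lambda(\Lambda+n-2)$,
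we have $\|\Lambda v\|_2\le\|\nabla_{\Sph}v\|_2$. For $v\in H^1(\Sph)$ and
convex $\chi\in C^1(\R)$ with $\chi'(v)$ bounded,
\begin{equation}\label{convexity}
 \Lambda\chi(v)\le\chi'(v)\Lambda v,\qquad
 \int_{\Sph}v_-\,\Lambda v_+\le0 ,
\end{equation}
where $v_\pm=\max\{\pm v,0\}$. Indeed, $h^{-1}(v-e^{-h\Lambda}v)\to\Lambda v$
in $L^2$ as $h\downarrow0$, and $e^{-h\Lambda}$ is an average against the
Poisson kernel of the ball. Both inequalities hold for these difference
quotients, the first because $\chi(a)-\chi(b)\le\chi'(a)(a-b)$. The first
inequality is the spherical version of that of C\'ordoba and C\'ordoba
\cite{CoCo}.

\section{The corrected derivative in the half-space}\label{sec:derivative}

From now until the proof of Theorem~\ref{main} we assume $n\ge4$, and we put
\[
 \gamma=\beta-1>0 .
\]
Lower dimensions will follow by adding variables. Set
\[
 \|W\|^2=\int|\nabla W|^2\dd\nu,\qquad
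 \ip WZ=\int\frac{WZ}{R^2}\dd\nu,\qquad \|W\|_0^2=\ip WW .
\]
Let $\HH$ be the space of functions with $\|W\|+\|W\|_0<\infty$, and $\HH_0$
its subspace of functions with zero trace. Let $\Test$ consist of the smooth
functions with compact support in $\{r>0,\ y\ge0\}$. Cutting off a smooth
function near $r=0$ at scale $\varepsilon$ costs $O(\varepsilon^{n-2})$ in
energy. Hence $\Test$ is dense in $\HH$, and nonnegative functions have
nonnegative approximations.

The measure $R^{-2}\mathrm d\nu$ is homogeneous of degree $2\beta$. The
generator of dilations $T=R\partial_R+\beta$ is therefore skew-symmetric for
$\ip\cdot\cdot$, and
\begin{equation}\label{hardy}
 \|TW\|_0^2+\beta^2\|W\|_0^2=\|R\partial_RW\|_0^2\le\|W\|^2 .
\end{equation}
In particular $\|\cdot\|$ is a Hilbert norm on $\HH$, and the trace
inequality in \eqref{extension} holds on $\HH$. Hardy's inequality in $x$
also gives $\int r^{-2}W^2\dd\nu\le C\|W\|^2$. We let $\Lambda$ act in
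$\omega$ at fixed $(r,y)$. Then
\[
 \fa(W,Z)=\int\Bigl(\nabla W\cdot\nabla Z
       +\frac{Z\,(2\Lambda+n-1)W}{r^2}\Bigr)\dd\nu
\]
is a bounded symmetric form on $\HH$, and it is local in $(r,y)$.

\subsection{A nonnegative subsolution}

For a stable solution define
\[
 P=DU,\qquad D=r^{-1}\Lambda-\partial_r .
\]
The operator $\Lambda$ commutes with $\partial_r$, $\partial_y$, and
rotations. Hence, for fixed $r,y>0$,
\begin{equation}\label{sphere}
 \int_{\Sph}P^2\le2\int_{\Sph}|\nabla_xU|^2,\qquad
 \int_{\Sph}|\nabla P|^2\le C\int_{\Sph}
   \Bigl(|\nabla\nabla_xU|^2+\frac{|\nabla_xU|^2}{r^2}\Bigr).
\end{equation}
The first bound, applied to differences, and Lemma~\ref{regularity} show that
$P$ has trace $Du$ on $B_2$.

\begin{lemma}[The positive part is a subsolution]\label{subsolution}
The functions $P$ and $R^{-\gamma}P_+$ agree on $\BB_{3/2}$ with elements of
$\HH$. For every nonnegative $Z\in\Test$ supported in $\{R<3/2\}$,
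\begin{equation}\label{sub}
 \fa(P_+,Z)\le\int f'(u)P_+Z\dd x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sphere} and Lemma~\ref{regularity}, $|\nabla P|^2+R^{-2}P^2$ is
$\nu$-integrable on $\BB_\rho$ for all $\rho<2$. Since $U_i$ and
$\partial_ig$ are locally bounded, Caccioppoli's inequality for \eqref{weak}
bounds the energy of $U_i$ in $\BB_\rho$ by $C_{u,f}\rho^{2\beta}$ for
$\rho\le1/2$. Consequently
\[
 \int_{\BB_\rho}\bigl(|\nabla P|^2+R^{-2}P^2\bigr)\dd\nu\le C_{u,f}\rho^{2\beta}.
\]
As $\gamma<\beta$, summation over dyadic shells proves the first assertion.

Let $Y$ be a spherical harmonic of degree $j$, and put
\[
 \mathbf Y=\frac{\nabla_{\Sph}Y}{j+n-2}-Y\omega .
\]
This field is the restriction to $\Sph$ of $(j+n-2)^{-1}\nabla(r^{2-n-j}Y)$,
which is harmonic and homogeneous of degree $2-n-(j+1)$. Its components are
therefore spherical harmonics of degree $j+1$, with eigenvalue
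\[
 (j+1)(j+n-1)=j(j+n-2)+(2j+n-1).
\]
Integration by parts on the sphere gives $\int_{\Sph}Y\,Dv=\int_{\Sph}\mathbf
Y\cdot\nabla_xv$ for every $C^1$ function $v$. These two identities and
\eqref{weak} show that, for $\phi=\phi(r,y)\in\Test$ supported in
$\{R<3/2\}$,
\[
 \fa(P,\phi Y)=\sum_{i=1}^n\int\nabla U_i\cdot\nabla(\phi\mathbf Y_i)\dd\nu
 =\int\phi\,\mathbf Y\cdot\nabla g\dd x=\int\phi Y\,Dg\dd x .
\]
By density, $\fa(P,Z)=\int Z\,Dg\dd x$ for all $Z\in\HH$ with compact support
in $\{r>0,\ R<3/2\}$. Moreover $Dg\le f'(u)Du$, by \eqref{convexity} and the
chain rule.

Now let $Z$ be as in the statement, and test with $Z\chi_\varepsilon'(P)$,
where $\chi_\varepsilon(t)=(t_+^2+\varepsilon^2)^{1/2}-\varepsilon$. Using
$\chi_\varepsilon''\ge0$, $\chi_\varepsilon(t)\le t\chi_\varepsilon'(t)$, and
\eqref{convexity}, we obtain
\[
 \fa(\chi_\varepsilon(P),Z)\le\fa(P,Z\chi_\varepsilon'(P))
 \le\int f'(u)P\chi_\varepsilon'(P)Z\dd x .
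\]
Letting $\varepsilon\to0$, as in the proof of Kato's inequality, gives
\eqref{sub}.
\end{proof}

\subsection{The weighted form and the adjoint extension}

For $W,Z\in\HH$ define
\begin{equation}\label{form}
 \fb(W,Z)=\fa(W,Z)-\gamma^2\ip WZ+2\gamma\ip W{TZ}.
\end{equation}
By the product rule, $\fb(W,Z)=\fa(R^\gamma W,R^{-\gamma}Z)$ if one of the two
functions lies in $\Test$. By \eqref{hardy} and the skew-symmetry of $T$, the
form $\fb$ is bounded and
\begin{equation}\label{coercive}
 \fb(W,W)\ge(1-\gamma^2/\beta^2)\|W\|^2,\qquad
 \fb(W,Z)-\fb(Z,W)=4\gamma\ip W{TZ}.
\end{equation}
We call $\Phi\in\HH$ an \emph{adjoint extension} of its trace if
\[
 \fb(Z,\Phi)=0\qquad\text{for all }Z\in\HH_0 .
\]

\begin{lemma}[Adjoint extensions]\label{adjoint}
The trace $w$ of any $W\in\HH$ has a unique adjoint extension $\Phi$. It
satisfies $\|\Phi\|\le C\|W\|$, and $\Phi\ge0$ if $w\ge0$.
\end{lemma}

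\begin{proof}
The Lax--Milgram theorem in $\HH_0$ gives existence and uniqueness. The bound
follows from $\fb(\Phi,\Phi)=\fb(W,\Phi)$. If $w\ge0$, then
$\Phi_-\in\HH_0$, and \eqref{convexity} gives
\[
 \fb(\Phi_-,\Phi_-)=\fb(\Phi_-,\Phi_+)
 =2\int r^{-2}\Phi_-\Lambda\Phi_+\dd\nu\le0 .\qedhere
\]
\end{proof}

\section{Stability and H\"older continuity}\label{sec:stability}

In this section we assume that there is $\kappa>0$ such that
\begin{equation}\label{gap}
 \fb(\Phi,\Phi)-[w]^2\ge\kappa\|\Phi\|_0^2
 \qquad\text{for every adjoint extension $\Phi$ with trace $w$.}
\end{equation}

\subsection{Hole filling}

\begin{proposition}[Decay of the positive part]\label{decay}
Assume \eqref{gap}. There is $\alpha\in(0,\min\{1,2s\})$ such that every
stable solution satisfies
\[
 I(\rho):=\int_{\BB_\rho}R^{-2\beta}P_+^2\dd\nu
 \le C\rho^{2\alpha}\int_{\BB_1}|\nabla U|^2\dd\nu,
 \qquad 0<\rho\le\tfrac12 .
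\]
\end{proposition}

\begin{proof}
Put $Q=R^{-\gamma}P_+$ and $M^2=I(2\rho)-I(\rho)$. Thus $M$ is the norm
$\|\cdot\|_0$ of the restriction of $Q$ to $\{\rho<R<2\rho\}$. Choose a smooth
$\zeta=\zeta(R)\ge0$, equal to one for $R\le\rho$ and to zero for
$R\ge2\rho$, such that $\zeta$, $\dot\zeta=R\partial_R\zeta$, and
$\ddot\zeta=R\partial_R\dot\zeta$ are bounded independently of $\rho$. Let
$W=\zeta Q\in\HH$, and let $w\ge0$ be its trace.

Step~1. For $0\le\Psi\in\Test$, inequality \eqref{sub} with the test function
$R^{-\gamma}\zeta\Psi$ reads $\fb(Q,\zeta\Psi)\le\int f'(u)w\Psi\dd x$. By
density this holds for all nonnegative $\Psi\in\HH$. Hence
\begin{equation}\label{tested}
 \fb(W,\Psi)\le\int f'(u)w\Psi\dd x+\fe(\Psi),
\end{equation}
where the cutoff error is the linear functional
\[
 \fe(\Psi)=\fb(\zeta Q,\Psi)-\fb(Q,\zeta\Psi)
 =\ip{\dot\zeta Q}{T\Psi}-\ip{TQ}{\dot\zeta\Psi}-2\gamma\ip Q{\dot\zeta\Psi}.
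\]
For $\Psi=W$ the derivatives of $Q$ cancel. For an arbitrary $Z\in\HH$ we
remove them by skew-symmetry and use \eqref{hardy}. This gives
\begin{equation}\label{errors}
 \begin{aligned}
 |\fe(W)|&=\bigl|\ip Q{(\dot\zeta^2-2\gamma\zeta\dot\zeta)Q}\bigr|\le CM^2,\\
 |\fe(Z)|&=\bigl|\ip Q{2\dot\zeta\,TZ+(\ddot\zeta-2\gamma\dot\zeta)Z}\bigr|
   \le CM\|Z\| .
 \end{aligned}
\end{equation}

Step~2. Let $\Phi\ge0$ be the adjoint extension of $w$, and let
$Z=W-\Phi\in\HH_0$. For $0<\varepsilon<1$ take
\[
 \Psi=(1-\varepsilon)\Phi+\varepsilon W=\Phi+\varepsilon Z=W-(1-\varepsilon)Z .
\]
This function is nonnegative and has trace $w$. Stability, \eqref{tested},
and \eqref{errors} imply
\[
 \fb(W,\Psi)\le[w]^2+CM^2+CM\|Z\| .
\]
On the other hand $\fb(Z,\Phi)=0$, so \eqref{coercive} gives
\[
 \fb(W,\Psi)=\fb(\Phi+Z,\Phi+\varepsilon Z)
 =\fb(\Phi,\Phi)+4\gamma\varepsilon\ip\Phi{TZ}+\varepsilon\,\fb(Z,Z).
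\]
By \eqref{gap}, \eqref{hardy}, and \eqref{coercive}, we conclude that
\[
 \kappa\|\Phi\|_0^2-4\gamma\varepsilon\|\Phi\|_0\|Z\|+c\,\varepsilon\|Z\|^2
 \le CM^2+CM\|Z\| .
\]
Fix $\varepsilon$ with $4\gamma^2\varepsilon<c\kappa$. The left side is then a
positive definite quadratic form in $(\|\Phi\|_0,\|Z\|)$. Hence
$\|\Phi\|_0+\|Z\|\le CM$, and $\|W\|_0\le CM$ by \eqref{hardy}.

Step~3. We have proved
\[
 I(\rho)\le C\bigl(I(2\rho)-I(\rho)\bigr),\qquad 0<\rho\le\tfrac12 .
\]
For $\rho=1/2$, the right side is at most $C\int_{\BB_1}|\nabla U|^2\dd\nu$ by
\eqref{sphere}. For smaller $\rho$ we iterate
$I(\rho)\le\frac C{C+1}I(2\rho)$. The resulting exponent may be decreased so
that $\alpha<\min\{1,2s\}$.
\end{proof}

\subsection{From decay to the interior estimate}

Proposition~\ref{decay} bounds $U_y$ from below, and the sign of $f$ bounds it
from above. H\"older continuity then follows as in the classical description
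of Lipschitz spaces by Poisson integrals \cite[Chapter~V, \S4]{Stein}.

\begin{proposition}[Interior estimate under the comparison]\label{holder}
Assume \eqref{gap}, and let $\alpha$ be as in Proposition~\ref{decay}. Every
stable solution satisfies
\[
 \|u\|_{L^\infty(B_{7/4})}+\|u\|_{C^\alpha(B_1)}\le C\|u\|_{L^1_s}.
\]
\end{proposition}

\begin{proof}
Put $N=\bigl(\int_{\BB_{3/2}}|\nabla U|^2\dd\nu\bigr)^{1/2}+\|u\|_{L^1_s}$.
The Poisson formula gives
\begin{equation}\label{top}
 |U|+|\nabla U|\le CN\qquad\text{on }B_1\times[\tfrac1{16},1].
\end{equation}

Step~1. Denote means over $\omega\in\Sph$ by a bar. Since $\Lambda U$ has mean
zero, $\bar P=-\bar U_r$. For $y>0$ the function $V=\bar P/r$ is smooth and
even in $r$, and
\[
 V_{rr}+\frac{n+1}rV_r+V_{yy}+\frac{1-2s}yV_y=0,\qquad
 nV(0,y)=-\Delta_xU(0,y).
\]
Regard $V$ as a function on $\R^{n+2}\times(0,\infty)$. The local maximum
principle \cite[Theorem~9.20]{GT} bounds $V_+(0,y)^2$ by $C$ times the mean
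of $V_+^2$ over the ball of radius $y/2$ centered at $(0,y)$. On this ball
both $R$ and the height are comparable to $y$, and
$V_+^2r^{n+1}\le\overline{P_+^2}\,r^{n-1}$. Therefore
\[
 V_+(0,y)^2\le Cy^{-n-3}\,y^{2\beta-1+2s}I(2y)=Cy^{-4}I(2y),
 \qquad 0<y\le\tfrac14 .
\]
We apply this bound and Proposition~\ref{decay} to $u(x_0+\cdot/2)$ for each
$x_0\in B_1$. The result is
\[
 \partial_y(y^{1-2s}U_y)=-y^{1-2s}\Delta_xU\le CNy^{\alpha-1-2s}
 \qquad\text{on }B_1\times(0,\tfrac18].
\]
Integrate from $y$ to $1/8$, using \eqref{top} and $\alpha<2s$. This gives
$y^{1-2s}U_y\ge-CNy^{\alpha-2s}$ on the same set.

Step~2. Fix $(x,y)\in B_1\times(0,1]$, and put $k=\Pi^{1-s}_y(x-\cdot)$. Let
$0\le\chi\in C_c^\infty(B_2)$ equal one on $B_{3/2}$. By \eqref{conjugate} and
the equation,
\[
 -d_sy^{1-2s}U_y(x,y)=\int_{\R^n}uLk
 =\int_{\R^n}g\chi k+\int_{\R^n}uL\bigl((1-\chi)k\bigr).
\]
The first term is nonnegative. The derivatives of $(1-\chi)k$ of order
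$j\le2$ at a point $z$ are bounded by $C(1+|z|)^{-n-2+2s-j}$, uniformly in
$(x,y)$. Splitting the singular integral at distance $(1+|z|)/2$ from $z$, we
find $|L((1-\chi)k)(z)|\le C(1+|z|)^{-n-2s}$. Hence $y^{1-2s}U_y\le CN$.

Step~3. We now have $|y^{1-2s}U_y|\le CNy^{\alpha-2s}$ on
$B_1\times(0,1/8]$. The function $y^{1-2s}U_y$ solves the extension equation
of order $1-s$. Interior gradient estimates in balls of radius $y/2$ thus give
$|\nabla_xU_y|\le CNy^{\alpha-2}$ on $B_{1/2}\times(0,1/16]$. Integrating in
$y$, and using \eqref{top} and $\alpha<1$, we obtain
\[
 |\nabla U|\le CNy^{\alpha-1}\qquad\text{on }B_{1/2}\times(0,1].
\]
Join two points $x,x'\in B_{1/2}$ by two vertical segments and a horizontal
segment at height $|x-x'|$. Together with \eqref{top}, this yields
$\|u\|_{C^\alpha(B_{1/2})}\le CN$. By Lemma~\ref{energy}, for every
$\varepsilon>0$,
\begin{equation}\label{absorb}
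 \|u\|_{C^\alpha(B_{1/2})}
 \le\varepsilon\|u\|_{L^\infty(B_{7/4})}+C_\varepsilon\|u\|_{L^1_s}.
\end{equation}

Step~4. Let $\delta(x)=15/8-|x|$ and $\Theta=\sup_{B_{15/8}}\delta^n|u|$,
which is finite. For $x\in B_{15/8}$, apply \eqref{absorb} to
$u(x+\rho\,\cdot)$ with $\rho=\delta(x)/4$. Since $\delta\ge\delta(x)/2$ on
$B_{2\rho}(x)$, \eqref{rescaling} gives
\[
 \delta(x)^n|u(x)|\le2^n\varepsilon\,\Theta+C_\varepsilon\|u\|_{L^1_s}.
\]
With $\varepsilon=2^{-n-1}$ we get $\Theta\le C\|u\|_{L^1_s}$, which is the
$L^\infty$ bound. Now \eqref{absorb} gives $\|u\|_{C^\alpha(B_{1/2})}\le
C\|u\|_{L^1_s}$. Applying this to $u(x_0+\cdot/2)$ for $x_0\in B_1$ completes
the proof.
\end{proof}

\section{Comparison of energies in the optimal range}\label{sec:comparison}

It remains to prove \eqref{gap}. Besides its use at frequency zero, the
hypothesis $A_{n,s}>H_{n,s}$ enters only through the following bound.

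\begin{lemma}[The range of $\beta$]\label{range}
If $A_{n,s}>H_{n,s}$, then $\beta<4$. Also $A_{4,s}>H_{4,s}$ for all
$s\in(0,1)$.
\end{lemma}

\begin{proof}
The function $\varphi(z)=\log\Gamma(z+s)-\log\Gamma(z)$ is strictly concave
for $z>0$, because $(\log\Gamma)''(z)=\sum_{k\ge0}(z+k)^{-2}$ decreases. Hence
\[
 \log(A_{n,s}/H_{n,s})=\varphi(\beta)+\varphi(1)-2\varphi(\beta/2)
\]
is decreasing in $\beta$ for fixed $s$; this monotonicity is also noted in
\cite{Xiao,PZ}. The quotient equals $1+s>1$ at $\beta=2$, and
$(2+s)(3+s)/(6+6s)<1$ at $\beta=4$.
\end{proof}

\subsection{The radial kernel}\label{sec:kernel}

Put $\sigma=1+2s$ and $m=(n+2s)/2$, so that
\[
 m=\gamma+\sigma,\qquad n=\beta+m,\qquad n-1=2\gamma+\sigma .
\]
For $h\ne0$ and $\omega\in\Sph$ let $\ell=2\cosh h-2\omega_1$, and define the
even functions
\[
 F(h)=\int_{\Sph}\ell^{-m}\dd\omega,\qquad
 G(h)=\int_{\Sph}\omega_1\ell^{-m}\dd\omega,\qquad
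 K(h)=F(h)-\cosh(\gamma h)\,G(h).
\]
For bounded $h$, $\ell$ is comparable to $h^2+|\omega-e_1|^2$. Therefore
\begin{equation}\label{Fsize}
 c|h|^{-1-2s}\le F(h)\le C|h|^{-1-2s}\quad(|h|\le1),\qquad
 F(h)\le Ce^{-m|h|}\quad(|h|\ge1).
\end{equation}

\begin{lemma}[A differential inequality]\label{ode}
Suppose that $\gamma^2\ge n-1$ and $\beta<4$. Then
\begin{equation}\label{ode-ineq}
 K''-2\beta\gamma K\ge s\beta(4-\beta)F\qquad\text{on }(0,\infty).
\end{equation}
Moreover, $K'=O(h^{-2s})$ as $h\downarrow0$, and $K$ and $K'$ decay
exponentially at infinity.
\end{lemma}

\begin{proof}
Write $\ch=\cosh h$ and $\sh=\sinh h$, with $h>0$.

Step~1. Since $-\Delta_{\Sph}\omega_1=(n-1)\omega_1$, integration by parts
gives
\[
 (n-1)G=2m\int_{\Sph}(1-\omega_1^2)\ell^{-m-1}\dd\omega>0 .
\]
Differentiate $F$ and $G$ under the integral, and use
$2\sh^2=(\ch+\omega_1)\ell-2(1-\omega_1^2)$. We obtain
$\sh F'=\gamma G-m\ch F$ and $G'=\ch F'+m\sh F$. In terms of $E=F-\ch G$, these
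equations become
\begin{equation}\label{system}
 E'=-\beta\sh G,\qquad \sh G'=-mE-\sigma\ch G .
\end{equation}
The function $E$ decreases and tends to zero at infinity. Thus
$F=E+\ch G$ is a sum of two positive terms.

Step~2. Introduce
\[
 \lambda=\frac{\sinh\gamma h}{\sh},\qquad
 q=\frac{\cosh\gamma h-\ch}{\ch\sh^2}
  =4\,\frac{\sinh\frac{(\gamma+1)h}2}{\sinh2h}\cdot
      \frac{\sinh\frac{(\gamma-1)h}2}{\sinh h}.
\]
Then $(q\ch\sh^2)'=(\gamma\lambda-1)\sh$ and
$(\lambda\sh)'=\gamma\ch(1+q\sh^2)$. With \eqref{system}, this gives
\begin{align*}
 K&=E-q\sh^2\,\ch G,\\
 K'&=mq\ch\sh\,E+\bigl(\sigma q\ch^2-\gamma(\lambda+1)\bigr)\sh G .
\end{align*}
The last assertion of the lemma follows from these formulas, \eqref{Fsize},
and $m>\gamma$. We differentiate once more, using
$(q\ch\sh)'=\gamma\lambda-1-q\ch^2$ and
$(q\ch^2\sh)'=\ch(\gamma\lambda-1-q)$. The result is
\[
 K''-2\beta\gamma K=a_1E+a_2\,\ch G,
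\]
where
\begin{align*}
 a_1&=m\bigl(2\gamma\lambda+\gamma-1-(\sigma+1)q-(\sigma+1)q\sh^2\bigr)
        -2\beta\gamma,\\
 a_2&=\sigma\bigl(2\gamma\lambda+\gamma-1-(\sigma+1)q\bigr)-\beta\gamma
        +\bigl(\gamma-\sigma(\gamma+\sigma+1)\bigr)q\sh^2 .
\end{align*}
It suffices to show that $a_1,a_2\ge s\beta(3-\gamma)$.

Step~3. The hypotheses say that $\sigma\le\gamma(\gamma-2)$ and $\gamma<3$.
Hence
\begin{equation}\label{parameters}
 2<\gamma<3,\qquad \sigma<\gamma,\qquad
 \theta:=\tfrac23\gamma^2-\gamma-\sigma\ge\tfrac13\gamma(3-\gamma)>0 .
\end{equation}
For $0<a<b$ the quotient $\sinh(ah)/\sinh(bh)$ decreases, because $t\coth t$
increases. Since $\gamma<3$, the product formula shows that $q$ is positive
and decreasing. Thus
\[
 q\le q(0+)=\frac{\gamma^2-1}2,\qquad
 (\lambda-\gamma)\sh=\gamma\int_0^hq\ch\sh^2\ge\frac\gamma3\,q\sh^3 .
\]
The expression common to $a_1$ and $a_2$ therefore satisfies
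\[
 2\gamma\lambda+\gamma-1-(\sigma+1)q
 \ge\beta\bigl(\gamma-s(\gamma-1)\bigr)+\tfrac23\gamma^2q\sh^2 .
\]
Inserting this bound, with $m=\gamma+1+2s$ and $\sigma=1+2s$, gives
\begin{align*}
 a_1&\ge s\beta(3-\gamma)+(1-s)\beta(\gamma-1)(\gamma+2s)
         +m(\theta+\gamma-1)\,q\sh^2,\\
 a_2&\ge s\beta(3-\gamma)+2s(1-s)\beta(\gamma-1)
         +(\sigma\theta+\gamma-\sigma)\,q\sh^2 .
\end{align*}
Every term on the right is positive by \eqref{parameters}.
\end{proof}

\begin{lemma}[Positivity at all frequencies]\label{fourier}
Suppose that $\gamma^2\ge n-1$ and $A_{n,s}>H_{n,s}$. Then $K\in L^1(\R)$ and
\[
 \widehat K(\tau):=\int_\R K(h)\cos(\tau h)\dd h\ge c\,(1+\tau^2)^{s-1}
 \qquad(\tau\in\R).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{range}, we may apply Lemma~\ref{ode}. It shows that $K$ is
integrable, and that $hK$ and $h^2K'$ tend to zero with $h$.

Differentiating the first identity in \eqref{homogeneous} gives
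$L(x_1|x|^{-2})=A_{n,s}x_1|x|^{-2-2s}$. We evaluate
$L(x_1|x|^{-2}-|x|^{-\beta})$ at $e_1$ and substitute $x=e^h\omega$, so that
$|x-e_1|^2=e^h\ell$:
\[
 A_{n,s}-H_{n,s}
 =c_{n,s}\operatorname{PV}\!\int_{\R^n}
     \frac{|x|^{-\beta}-x_1|x|^{-2}}{|x-e_1|^{2m}}\dd x
 =c_{n,s}\lim_{\varepsilon\to0}\iint_{\{\ell>\varepsilon^2\}}
     \frac{1-e^{\gamma h}\omega_1}{\ell^m}\dd\omega\dd h .
\]
Here $\{\ell<\varepsilon^2\}$ differs from $B_\varepsilon(e_1)$ by a set of
measure $O(\varepsilon^{n+1})$, which contributes $O(\varepsilon^{2-2s})$.
Symmetrization in $h$ replaces $e^{\gamma h}$ by $\cosh\gamma h$ and makes the
integral absolutely convergent. Hence
\[
 c_{n,s}\widehat K(0)=A_{n,s}-H_{n,s}>0 .
\]

Two integrations by parts on $(0,\infty)$, with no boundary terms, give
\[
 (\tau^2+2\beta\gamma)\widehat K(\tau)=2\beta\gamma\widehat K(0)
 +2\int_0^\infty(1-\cos\tau h)\,(K''-2\beta\gamma K)\dd h .
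\]
By \eqref{ode-ineq} and \eqref{Fsize}, the last integral is nonnegative, and
it is at least $c|\tau|^{2s}$ for $|\tau|\ge1$.
\end{proof}

\subsection{Coercivity and the main theorem}

\begin{proposition}[Comparison of energies]\label{comparison}
If $n\ge4$ and $A_{n,s}>H_{n,s}$, then \eqref{gap} holds.
\end{proposition}

\begin{proof}
Step~1. Taking the mean over $\omega$ is a projection that preserves $\HH_0$.
Its range and kernel are orthogonal for $\fb$, $\ip\cdot\cdot$, and
$\mathcal E$. We may therefore assume that the adjoint extension $\Phi$ either
has mean zero or is radial in $x$. The trace inequality gives
\[
 \fb(\Phi,\Phi)-[w]^2\ge
 \int\frac{\Phi\,(2\Lambda+n-1)\Phi}{r^2}\dd\nu-\gamma^2\|\Phi\|_0^2 .
\]
Recall that $r\le R$. If $\Phi$ has mean zero, the right side is at least
$(n+1-\gamma^2)\|\Phi\|_0^2$, and
\[
 n+1-\gamma^2=2s+\beta(4-\beta)>0
\]
by Lemma~\ref{range}. If $\Phi$ is radial, it is at least
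$(n-1-\gamma^2)\|\Phi\|_0^2$. We are left with radial $\Phi$ and
$\gamma^2\ge n-1$.

The traces of radial functions in $\Test$ have the form
$w_v=r^{-\beta}v(\log r)$ with $v\in C_c^\infty(\R)$. By density and
Lemma~\ref{adjoint}, it suffices to treat these traces.

Step~2. We identify their adjoint extensions. By equivariance under $O(n)$,
the Poisson extension of the smooth compactly supported field
$r^{-\gamma}w_v\,\omega$ can be written as
\[
 \mathbf W=R^{-\gamma}\Phi_v(r,y)\,\omega .
\]
It has finite energy, and $|\mathbf W|+y|\nabla\mathbf W|\le
C_vy^{2s}R^{-n-2s}$ for large $R$. Hence $\Phi_v=R^\gamma\mathbf W\cdot\omega$
belongs to $\HH$, and its trace is $w_v$. For radial functions
$\fa(W,Z)=\sum_i\int\nabla(W\omega_i)\cdot\nabla(Z\omega_i)\dd\nu$. Thus
\eqref{extension} gives, for radial $Z\in\Test$ with trace $z$,
\[
 \fb(Z,\Phi_v)=\fa(R^\gamma Z,R^{-\gamma}\Phi_v)
 =\int_{\R^n}r^\gamma z\,\omega\cdot L(r^{-\gamma}w_v\omega)\dd x .
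\]
Since $|L(r^{-\gamma}w_v\omega)|\le C_v(1+r)^{-n-2s}$, the fractional Hardy
inequality bounds the last integral by $C_v[z]$. The identity therefore
extends to all radial $Z\in\HH$. It shows that $\Phi_v$ is the adjoint
extension of $w_v$, and that
$\fb(\Phi_v,\Phi_v)=\mathcal E(r^\gamma w_v\omega,r^{-\gamma}w_v\omega)$.

Subtract $\mathcal E(w_v,w_v)$ from the last expression; the squares
$w_v(x)^2$ and $w_v(x')^2$ cancel in the integrand. With $x=e^t\omega$,
$x'=e^{t'}\omega'$, and $h=t-t'$, we have
$|x-x'|^2=e^{t+t'}(2\cosh h-2\omega\cdot\omega')$. Since $n=\beta+m$,
\begin{align*}
 \fb(\Phi_v,\Phi_v)-[w_v]^2
 &=c_{n,s}\iint w_v(x)w_v(x')
   \frac{1-\cosh(\gamma h)\,\omega\cdot\omega'}{|x-x'|^{2m}}\dd x\dd x'\\
 &=c_{n,s}|\Sph|\iint v(t)v(t')K(t-t')\dd t\dd t'
 \ \ge\ c\|v\|_{H^{s-1}(\R)}^2 ,
\end{align*}
where the last step is Plancherel's theorem and Lemma~\ref{fourier}.

Step~3. It remains to prove $\|\Phi_v\|_0\le C\|v\|_{H^{s-1}(\R)}$. The same
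change of variables, \eqref{Fsize}, and $m>\beta$ give
\[
 [w_v]^2=\frac{c_{n,s}|\Sph|}2\iint
 \bigl(e^{-\beta h/2}v(t)-e^{\beta h/2}v(t')\bigr)^2F(h)\dd t\dd t'
 \le C\|v\|_{H^s(\R)}^2 .
\]
Lemma~\ref{adjoint}, applied to the Poisson extension of $w_v$, gives
$\|\Phi_v\|\le C[w_v]$. Hence $v\mapsto\Phi_v$ extends to a bounded linear map
$H^s(\R)\to\HH$. By construction
$\Phi_{v(\cdot+a)}(x,y)=e^{\beta a}\Phi_v(e^ax,e^ay)$. Therefore
$\Phi_{v'}=T\Phi_v$, first for $v\in C_c^\infty(\R)$ and then, by
\eqref{hardy}, for $v\in H^{1+s}(\R)$. Using the Fourier transform, write
$v=\tilde v+\tilde v'$ with $\tilde v\in H^{1+s}(\R)$ and
$\|\tilde v\|_{H^s}=\|v\|_{H^{s-1}}$. Then \eqref{hardy} gives
\[
 \|\Phi_v\|_0=\|\Phi_{\tilde v}+T\Phi_{\tilde v}\|_0
 \le C\|\Phi_{\tilde v}\|\le C\|v\|_{H^{s-1}(\R)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n\ge4$, Propositions~\ref{comparison} and~\ref{holder} give
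\begin{equation}\label{final}
 \|u\|_{L^\infty(B_{7/4})}+\|u\|_{C^\alpha(B_1)}\le C\|u\|_{L^1_s}.
\end{equation}

For $n\le3$ we add variables, as in \cite{CFRS,CS}. Put $\tilde u(x,x')=u(x)$
on $\R^n\times\R^{4-n}$. Integration in $x'$ gives $\|\tilde
u\|_{L^1_s(\R^4)}\le C\|u\|_{L^1_s(\R^n)}$. For $\phi\in C_c^\infty(\R^4)$,
setting $\xi'=0$ in the Fourier transform shows that
\[
 \int(-\Delta_{\R^4})^s\phi\dd x'=(-\Delta_{\R^n})^s\int\phi\dd x' .
\]
Thus $\tilde u$ solves \eqref{equation} in the ball $B_2$ of $\R^4$. It is
stable: apply \eqref{stability} to each slice $\phi(\cdot,x')$, integrate in
$x'$, and use $|\xi|^{2s}\le|(\xi,\xi')|^{2s}$. By Lemma~\ref{range},
\eqref{final} holds for $\tilde u$, and hence for $u$.

In every dimension, Lemma~\ref{energy} and \eqref{final} give
$[u]_{H^s(B_1)}\le C\|u\|_{L^1_s}$.
\end{proof}

\end{document}
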